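# The exact ambiguity in sutured monopole and instanton homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin and Sivek proved that sutured monopole and instanton homology are natural up to multiplication by a unit of a Novikov-type ring or of $\mathbb C$. We reduce this ambiguity to a sign, with integer coefficients and closures of all genera in the monopole case. We then show that the sign is governed by the second Stiefel–Whitney class of $H_*(M,R_-;\mathbb R)$. Both theories become functors to modules on an explicit double cover of the category of sutured manifolds. Neither lifts to such a functor on that category itself.

## 1. Introduction

### Previous results

Let $\mathbf{DiffSut}$ be the groupoid of balanced sutured manifolds and isotopy classes of diffeomorphisms. Kronheimer and Mrowka [KM2] defined $SHM(M,\gamma)$ and $SHI(M,\gamma)$, up to isomorphism, using a closure $(Y,R)$ of $(M,\gamma)$.

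Baldwin and Sivek [BS] organized these modules into *projectively transitive systems*: different closures are related by isomorphisms that are defined, and compose correctly, up to units. They obtained:

* a projective functor $\underline{\mathbf{SHM}}$ on $\mathbf{DiffSut}$ over any Novikov-type ring $\mathcal R$ (such a ring is torsion-free and has a unit $t$ with $t-t^{-1}$ invertible);
* projective functors $\mathbf{SHM}^g$ over $\mathbb Z$, using closures of one fixed genus $g$;
* a projective functor $\mathbf{SHI}$ over $\mathbb C$, in several naturally isomorphic versions.

In [BS, §1.4] they ask whether the integral theories of different genera are naturally isomorphic, and whether the unit ambiguity can be removed. To my knowledge, theirs are still the best naturality results for these theories. Later work [Li, LY, TY] uses the projective framework, as does the variant sketched in [QY].

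More is known in Heegaard Floer theory. Juhász, Thurston and Zemke [JTZ] proved naturality of $SFH$ over $\mathbb Z/2$. Abouzaid and Manolescu [AM] proved it over $\mathbb Z$, given a "coupled Spin structure" on the pair $H_1(M,R_\pm;\mathbb R)$. This does not settle the gauge-theoretic questions: I know of no natural isomorphism $SHM\cong SFH$, and $SHI\cong SFH\otimes\mathbb C$ is a conjecture.

### New results

We answer both questions of [BS].

**Theorem A.** *There are canonical natural isomorphisms $\mathbf{SHM}^g\cong\mathbf{SHM}^{g+1}$ over $\mathbb Z$, on all sutured manifolds that have a genus $g$ closure. Hence closures of all genera define one functor $\mathbf{SHM}$ from $\mathbf{DiffSut}$ to projectively transitive systems of abelian groups, and $\mathbf{SHM}\otimes\mathcal R\cong\underline{\mathbf{SHM}}$. With $\mathbb Z/2$ coefficients, they form a transitive system.*

Put $H_i=H_i(M,R_-(\gamma);\mathbb R)$. Only $H_1$ and $H_2$ can be nonzero, and they have equal dimension. Let $w_1,w_2$ be the Stiefel–Whitney classes of the virtual representation $H_1-H_2$ of the mapping class group $\mathrm{MCG}(M,\gamma)$.

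In §4 we define groupoids $\mathbf{PinSut}_\epsilon$ for $\epsilon\in\{0,1\}$, without using Floer theory. An object is a sutured manifold with an isomorphism $\tau:H_1\to H_2$. Between two objects there are exactly two morphisms $\pm\tilde f$ over each morphism $f$ of $\mathbf{DiffSut}$. The automorphism group of an object is the central extension of $\mathrm{MCG}(M,\gamma)$ with class $w_2+\epsilon w_1^2$.

**Theorem B.** *There are a universal constant $\epsilon_0\in\{0,1\}$ and functors*
$$\widetilde{SHM}:\mathbf{PinSut}_{\epsilon_0}\to\mathbb Z\text{-}\mathbf{Mod},\qquad \widetilde{SHI}:\mathbf{PinSut}_{0}\to\mathbb C\text{-}\mathbf{Mod}$$
*that send $-\mathrm{id}$ to $-\mathrm{id}$ and whose projectivizations are naturally isomorphic to the pullbacks of $\mathbf{SHM}$ and $\mathbf{SHI}$. In particular, the ambiguity in $\mathbf{SHI}$ reduces from $\mathbb C^\times$ to $\{\pm1\}$.*

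**Theorem C.** *Let $G$ be a subgroup of $\mathrm{MCG}(M,\gamma)$.*

1. *If $SHI(M,\gamma)\ne0$, the projective action of $G$ on it lifts to a linear action if and only if $w_2$ vanishes on $H_2(G;\mathbb Z)$.*
2. *If $2\cdot SHM(M,\gamma)\neq0$, the projective action of $G$ on $SHM(M,\gamma)$ lifts if and only if $w_2+\epsilon_0w_1^2=0$ in $H^2(G;\mathbb Z/2)$.*
3. *The solid torus with four longitudinal sutures has two commuting involutions whose actions anticommute. Hence none of $\mathbf{SHM}$, $\underline{\mathbf{SHM}}$, $\mathbf{SHI}$ is the projectivization of a functor from $\mathbf{DiffSut}$ to modules or to transitive systems.*

**Corollary D.** *$\mathbf{SHM}$ and $\mathbf{SHI}$ do lift to functors to $\mathbb Z$- and $\mathbb C$-modules on the full subcategory where $R_+$ and $R_-$ are connected and their first homologies have the same image in $H_1(M;\mathbb R)$. In particular, the invariants of based knots and based closed 3-manifolds in [BS] lift.*

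I do not compute $\epsilon_0$; it matters only when $w_1\ne0$. I also do not claim that the maps of Theorem A agree with the genus-changing maps of [BS] after tensoring with $\mathcal R$. The isomorphism $\mathbf{SHM}\otimes\mathcal R\cong\underline{\mathbf{SHM}}$ is constructed in a single genus.

The adjunction argument in §3 is adapted from the proof of [KM2, Proposition 6.9]. Theorem B uses Donaldson's complex orientations [D1], Witten's deformation [Wi], and Pfaffian lines (see [U]). Its form is parallel to [AM], whose obstruction class agrees with ours when $w_1=0$.

## 2. Background

We treat two cases together:

* monopoles, with $k=\mathbb Z$ and $Z(Y)=HM(Y|R)$;
* instantons, with $k=\mathbb C$ and $Z(Y)=I_*(Y|R)_w$.

A *preclosure* is $N=M\cup F\times[-1,1]$, where $F$ is a connected surface of positive genus and $\partial F\times[-1,1]$ is glued to a neighbourhood $A(\gamma)$ of the sutures. Its boundary is $\Sigma_+\sqcup\Sigma_-$, and $H_*(N,\Sigma_-)=H_*(M,R_-)$. A closure joins $\Sigma_+$ to $\Sigma_-$ by a product $R\times I$.

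For instantons, $w$ is the line bundle determined by an oriented curve that closes up $p\times[-1,1]$, for some $p\in F$. On cobordisms it is determined by an oriented surface. We always use the $U(2)$-bundle $\mathbb C\oplus w$.

We use four standard facts.

**(F1)** [KM2] The module $Z(Y)$ is finitely generated, and its isomorphism class is independent of the closure. It is isomorphic to $k$ if $Y$ fibres with fibre $R$. If $HM(Y,\mathfrak s)\neq0$, then $|\langle c_1(\mathfrak s),S\rangle|\le 2g(S)-2$ for every connected closed oriented surface $S\subset Y$ of positive genus. The group $HM(Y|R)$ is the sum over those $\mathfrak s$ with $\langle c_1(\mathfrak s),R\rangle=2g(R)-2$.

**(F2)** [BS, §§5–7, 9] For closures of equal genus, the map induced by a diffeomorphism $f$ is computed as follows. Extend $f$ to the preclosures. The closures then differ by regluing along $R$. Factor the regluing map into Dehn twists about nonseparating curves. For instantons, do all this relative to $p$. A positive twist gives a $(-1)$-framed 2-handle cobordism, which induces an isomorphism. A negative twist contributes the inverse of such an isomorphism. Up to a unit, the composite is independent of all choices.

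To discuss signs, let $D=d^*\oplus\sqrt2\,d^+$ act on the 1-forms of a Riemannian 4-manifold. On $\mathbb R\times Y$ we have $D=\partial_t+B_Y$, where $B_Y$ is self-adjoint with kernel $H^0(Y)\oplus H^1(Y)$. If $W$ has cylindrical ends, let $D_W$ be $D$ with $B_Y$ replaced on each end by the invertible operator $B_Y+\delta$. Here $\delta\ne0$ is small and has a fixed sign. A *homology orientation* is an orientation $o$ of $\det D_W$. The composite $o\#o'$ is defined by gluing operators.

**(F3)** [KM1, §§25–26], [D2, §5.4], [KM3, §3], [Sc] $Z$ is a functor on homology-oriented cobordisms in which the distinguished surfaces are homologous and have equal genus. Moreover, $Z(W,-o)=-Z(W,o)$.

**(F4)** Suppose such a cobordism splits as $W_0\cup_TL$. Here $L$ is compact, $\partial L=T=R\times S^1$, and the fibre of $T$ is homologous to the distinguished surface. If $\operatorname{ind}D_L$ is even, then
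$$Z(W_0\cup L,\;o_0\#o_L)=z(L,o_L)\,\Phi(W_0,o_0),$$
where $z(L,o_L)\in Z(T)\cong k$ is the relative invariant and $\Phi$ does not depend on $L$.

Fact (F4) is the composition law for incoming boundary $Y\sqcup T$; compare [KM2, §§2.5–2.6, 7.3] and [BS, §4]. Its sign is fixed exactly as in (F3): moduli spaces are oriented by determinant lines, and gluing solutions induces the gluing of those lines.

## 3. Proof of Theorem A

We construct a single 3-manifold that is a closure in two consecutive genera.

Let $R$ have genus $g\ge2$. Choose $\pi:R\to\mathbb R/\mathbb Z$ with connected regular levels $c_0=\pi^{-1}(0)$ and $c_1=\pi^{-1}(\frac12)$. We require that these cut $R$ into two connected pieces, with $U=\pi^{-1}[0,\frac12]$ of genus one.

Let $\mathbb A$ be an annulus. Form $P$ from $R\times[-1,1]$ by attaching $\mathbb A\times[0,1]$. Glue $\mathbb A\times0$ to a neighbourhood of $c_1\times\{1\}$ and $\mathbb A\times1$ to a neighbourhood of $c_0\times\{-1\}$, matching orientations and the direction of increasing $\pi$.

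The vertical flow enters $P$ through a surface $S_+\subset R\times\{-1\}$ and leaves through $S_-\subset R\times\{1\}$. Both surfaces have genus $g-1$ and two boundary circles. The rest of $\partial P$ consists of two vertical annuli.

Lift $\pi$ to $\tilde\pi:\tilde R\to\mathbb R$ on the infinite cyclic cover, and write $\bar x\in R$ for the image of $x\in\tilde R$. The map
$$\tilde\pi^{-1}[0,\tfrac32]\to R\times[-1,1],\qquad x\mapsto(\bar x,\ \tfrac43\tilde\pi(x)-1)$$
embeds a spiral running from $c_0\times\{-1\}$ to $c_1\times\{1\}$. It covers $U$ twice and the rest of $R$ once. Close it up with an annulus through $\mathbb A\times[0,1]$, tilted slightly in the direction of increasing $\pi$. The result is a connected surface $R'$ of genus $g+1$, transverse to the flow.

Closing up a single copy of $U$ in the same way gives a genus two surface $S$, and
$$[R']=[R]+[S].$$

Suppose $(M,\gamma)$ has a genus $g$ closure with auxiliary surface $F$. Cut $F$ along a nonseparating curve to get $F_0$, and put $N_0=M\cup F_0\times[-1,1]$. Then $\partial N_0$ decomposes in the same way as $\partial P$. A *double closure* is $Y=N_0\cup_\theta P$, where $\theta$ respects these decompositions and is a product on the vertical annuli.

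The pair $(Y,R)$ is a closure with auxiliary surface $F_0\cup\mathbb A$. The pair $(Y,R')$ is also a closure. Indeed, every vertical segment of $R\times[-1,1]$ meets $R'$. So $P$ cut along $R'$ consists of collars of $S_\pm$ and the flow segments from $R'$ to itself. These segments form a product $F_1\times I$, with $F_1\cong U$, which meets $N_0$ along the two vertical annuli. The auxiliary surface is therefore $F_0\cup F_1$. Thickening $R'$ along the flow until it reaches $S_\pm$ gives the collar required in [BS].

**Lemma 3.1.** *$HM(Y|R')=HM(Y|R)$ as subgroups of $HM(Y)$.*

*Proof.* Suppose $HM(Y,\mathfrak s)\ne0$ and $\langle c_1(\mathfrak s),R'\rangle=2g$. By (F1), $\langle c_1(\mathfrak s),R\rangle\le2g-2$ and $\langle c_1(\mathfrak s),S\rangle\le2$, so both are equalities. Thus $HM(Y|R')$ is a direct summand of $HM(Y|R)$. The two groups are finitely generated and isomorphic by (F1), so the complementary summand is zero. ∎

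**Lemma 3.2.** *Let $Y_i$ be a double closure of $(M_i,\gamma_i)$ for $i=1,2$, and let $f:(M_1,\gamma_1)\to(M_2,\gamma_2)$ be a diffeomorphism. Under Lemma 3.1, the maps $\mathbf{SHM}^g(f)$ and $\mathbf{SHM}^{g+1}(f)$ agree up to sign.*

*Proof.* After an isotopy, extend $f$ by a product map over $F_0\times[-1,1]$, compatibly with the gluings on the vertical annuli. This reduces us to the case where $f=\mathrm{id}$ and the gluings $\theta$ differ by diffeomorphisms of $S_\pm$ fixing the boundary.

Such diffeomorphisms are products of twists about nonseparating or boundary-parallel curves, and their inverses. All these curves are nonseparating in both $R$ and $R'$. Each intermediate gluing is again a double closure. By transitivity, it suffices to treat a single twist, realized by $-1$ surgery on a push-off of a curve in $S_\pm$.

A small push-off lies in both collars and has the same surface framing in each. The identification of the surgered manifold with $Y_2$ is supported near the curve. By (F2), both maps are therefore induced by the same cobordism. ∎

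To pass from a genus $g$ closure to a genus $g+1$ closure, first map to $(Y,R)$ by [BS], then apply Lemma 3.1, then map from $(Y,R')$ by [BS]. Lemma 3.2 shows that, up to sign, this map is independent of $Y$ and commutes with diffeomorphisms.

The possible genera form an interval of integers, so these maps and their inverses generate a projectively transitive system. The isomorphism $\mathbf{SHM}\otimes\mathcal R\cong\underline{\mathbf{SHM}}$ is that of [BS, Theorem 1.10], applied in the least possible genus.

Finally, Lemma 3.1 holds over $\mathbb Z/2$ by the universal coefficient theorem in each spin$^c$ structure, and Lemma 3.2 is unchanged. This proves Theorem A. ∎

## 4. Pfaffian orientations

### Orientations and gluing

Let $Q$ be a real skew-adjoint Fredholm operator, and let $\operatorname{Or}(Q)$ be the two-element set of orientations of $\ker Q$. Its elements have degree $\deg\in\{0,1\}$, the parity of $\dim\ker Q$. If $Q$ is invertible, $\operatorname{Or}(Q)$ has a canonical element $1$.

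Suppose $\lambda>0$ lies below the essential spectrum of $|Q|$ and is not an eigenvalue. Let $V_\lambda(Q)$ be the spectral subspace of $|Q|$ for $[0,\lambda]$. The complex structure $Q/|Q|$ orients the complement of $\ker Q$ in $V_\lambda(Q)$. Hence $\operatorname{Or}(Q)$ is also the set of orientations of $V_\lambda(Q)$. This makes $\operatorname{Or}$ a double cover over any continuous family, with locally constant degree.

**Lemma 4.1.** *Let $Q'$ be skew-adjoint and Fredholm on $\mathcal H'$, and let $Q_n$ be skew-adjoint on $\mathcal H_n$. Let $I_n:\mathcal H_n\to\mathcal H'$ be isometric embeddings that preserve domains, such that*
$$\|I_nQ_n-Q'I_n\|\to0,\qquad I_nI_n^*\to1\ \text{strongly}.$$
*Fix $\lambda$ as above for $Q'$. For large $n$, the operator $Q_n$ is Fredholm, and $I_n^*$ followed by spectral projection is an isomorphism $V_\lambda(Q')\to V_\lambda(Q_n)$. The induced bijection $\operatorname{Or}(Q')\cong\operatorname{Or}(Q_n)$ is independent of $\lambda$ for large $n$, and is continuous in compact families.*

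*Proof.* The resolvent identity gives $I_n(Q_n\pm1)^{-1}-(Q'\pm1)^{-1}I_n\to0$ in norm. By Stone–Weierstrass,
$$I_n\phi(|Q_n|)-\phi(|Q'|)I_n\to0\qquad\text{for all }\phi\in C_0[0,\infty).$$
Taking $\phi$ supported near $\lambda$ shows that $|Q_n|$ eventually has no spectrum near $\lambda$. So the projections onto the spaces $V_\lambda$ satisfy $I_n\pi_n-\pi'I_n\to0$.

It follows that $\pi'I_n$ is eventually injective on $V_\lambda(Q_n)$. Taking adjoints, $\pi_nI_n^*$ is asymptotic to $I_n^*$ on $V_\lambda(Q')$, where it is therefore asymptotically isometric. Hence it is an isomorphism.

This isomorphism asymptotically intertwines the operators, so it respects the complex orientations between two cutoffs $\lambda$. The estimates are uniform in compact families. ∎

For a path of operators $A_t:\mathcal H_1\to\mathcal H_2$, put
$$Q[A_t]=\begin{pmatrix}\partial_t&A_t\\-A_t^*&-\partial_t\end{pmatrix}\quad\text{on }L^2(\mathbb R;\mathcal H_2\oplus\mathcal H_1).$$
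For a constant path, $-Q[A]^2=-\partial_t^2+\operatorname{diag}(AA^*,A^*A)$. Thus $Q[A]$ is invertible exactly when $A$ is.

Put $\hat D=\begin{pmatrix}0&-D^*\\D&0\end{pmatrix}$. On a cylinder, use the variables $(u_1\pm u_2)/\sqrt2$. If $D=\partial_t+B$ with $B$ self-adjoint, and $J$ is skew-adjoint, then
$$\hat D+\operatorname{diag}(J,-J)=Q[B+J].\tag{1}$$

Consider bounded skew-adjoint perturbations of $\hat D$ that equal $Q[A]$ far along each end, with $A$ constant and invertible. These operators are Fredholm. Those with given limits $A$ form a convex set, so $\operatorname{Or}$ depends only on the manifold and the limits.

Two such operators with a common limit can be glued along a long neck. Choose slowly varying cutoffs with $\beta_1^2+\beta_2^2=1$, and apply Lemma 4.1 to $Iu=(\beta_1u,\beta_2u)$. This gives a product $o\#o'$, represented by cutting off an oriented basis of the first kernel followed by one of the second. From this description, $\#$ is associative, and $1$ on a constant cylinder is a unit. The same construction applies to paths of finite-dimensional maps.

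We have $\ker\hat D_W=\ker D_W\oplus\operatorname{coker}D_W$. Thus $\operatorname{Or}(\hat D_W)$ is the set of homology orientations, and $\#$ is their composition. (The usual conventions for determinant lines and their direct sums are isomorphic, by signs depending only on the dimensions of kernel and cokernel; see [Zi]. We fix such an identification.)

### The groupoids $\mathbf{PinSut}_\epsilon$

Let $H_1,H_2$ be real vector spaces of dimension $r$. For isomorphisms $\tau,\tau':H_1\to H_2$, define
$$\Pi(\tau,\tau')=\operatorname{Or}Q[\tau_t],$$
where $\tau_t$ is any path of linear maps from $\tau$ to $\tau'$, constant near $\pm\infty$. By convexity, neither the path nor the inner products matter.

The sets $\Pi(\tau,\tau')$ form a groupoid under either of the compositions
$$\omega\#\omega'\qquad\text{and}\qquad(-1)^{\deg\omega\deg\omega'}\,\omega\#\omega'.\tag{2}$$
The group $\mathcal G=GL(H_1)\times GL(H_2)$ acts on this groupoid. For fixed $\tau$, the pairs $(x,\omega)$ with $x\in\mathcal G$ and $\omega\in\Pi(x\tau,\tau)$ therefore form a double covering group of $\mathcal G$.

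**Lemma 4.2.** *The classes in $H^2(B\mathcal G;\mathbb Z/2)$ of the covers defined by (2) are $w_2$ and $w_2+w_1^2$ of $H_1-H_2$, in some order.*

*Proof.* Take $H_1=H_2=\mathbb R^r$ and $\tau=1$. Classes are detected on the subgroup of diagonal $\pm1$ matrices. There the class of an extension is the quadratic form $q$ defined by $\tilde x^2=(-1)^{q(x)}$. Let $\alpha_i,\beta_i$ be the sign characters of $H_1,H_2$, written additively, and put $\nu_i=\alpha_i+\beta_i$.

Suppose $r=1$. The kernel equations are $(u\pm v)'=\mp\tau_t(u\pm v)$. The kernel is zero if the ends of the path have the same sign, and is a line otherwise. So a lift of $x$ has degree $\nu_1(x)$.

The element $(-1,-1)$ fixes every $\tau_t$ and acts by $-1$ on kernels. Its lift with $\omega=1$ therefore has square $1$ and anticommutes with odd lifts. This forces
$$q=\alpha_1\beta_1+\beta_1^2+e\nu_1^2$$
for some $e\in\mathbb Z/2$.

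For general $r$, use diagonal paths. Lifts belonging to different coordinates commute up to the sign from exchanging their kernels. Hence
$$q=\sum_i(\alpha_i\beta_i+\beta_i^2+e\nu_i^2)+\sum_{i<j}\nu_i\nu_j=w_2+ew_1^2,$$
since the total Stiefel–Whitney class is $\prod_i(1+\alpha_i)/(1+\beta_i)$. Changing the composition in (2) adds $w_1^2$. ∎

A morphism $(M,\gamma,\tau)\to(M',\gamma',\tau')$ in $\mathbf{PinSut}_\epsilon$ is a pair $(f,\omega)$, where $f$ is a morphism of $\mathbf{DiffSut}$ and $\omega\in\Pi(f_*\tau,\tau')$. We compose using the rule in (2) whose class is $w_2+\epsilon w_1^2$.

## 5. Coherent homology orientations

Fix a preclosure $N$ with $g(F)\ge3$ and $g=g(\Sigma_\pm)\ge5$. Fix a parametrized disc $\Delta\subset F$ centred at $p$. Diffeomorphisms of preclosures will respect the parametrized tube $\Delta\times[-1,1]$.

### Strips

A *gluing map* is an orientation-preserving diffeomorphism $h:\Sigma_+\to\Sigma_-$ equal to the identity on $\Delta$. Its mapping cylinder $C_h$ gives a closure $Y_h=N\cup C_h$.

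A *strip* $X$ from $h$ to $h'$ is a Lefschetz fibration over $\mathbb R\times[0,1]$, with base coordinates $(t,s)$, that has:

* nonseparating vanishing cycles;
* trivializations near the two edges, with fibres $\Sigma_+$ and $\Sigma_-$;
* identifications with $\mathbb R\times C_h$ for $t\ll0$ and with $\mathbb R\times C_{h'}$ for $t\gg0$;
* a section equal to $p$ near the edges and ends.

It gives a cobordism $W_X=(\mathbb R\times N)\cup X$ from $Y_h$ to $Y_{h'}$. The section and $\mathbb R\times p\times[-1,1]$ together determine $w$. These are the cobordisms of (F2) for positive factorizations.

Let $n(X)$ be the number of critical points. Let $m(X)$ be the self-intersection of the section relative to the framing given by $\Delta$. Put $\iota(X)=\operatorname{ind}D_{W_X}$. All three are additive under concatenation.

Let $\Gamma$ be the mapping class group of $\Sigma=\Sigma_+$ relative to $\Delta$. Strips are described by words in two kinds of letters:

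* a letter $c$ for each isotopy class of nonseparating curves in $\Sigma\smallsetminus\Delta$, with $(n,m)=(1,0)$;
* letters $d^{\pm1}$, with $(n,m)=(0,\pm1)$.

These change the isotopy class $[h]$ by a positive twist about $c$ and by a twist of either sign about $\partial\Delta$, respectively. We call such words *positive*. A word and the two ends determine the strip up to isomorphism and deformation, because the components of $\mathrm{Diff}(\Sigma\operatorname{rel}\Delta)$ are contractible [ES].

By the chain relation [FM], the inverse of a nonseparating twist is represented by a positive word. So any two gluing maps are joined by a strip.

### Two model operators

Give $N$ a metric that is cylindrical near the boundary, and attach infinite ends to get $N^\infty$. Choose a function $\varphi$ equal on the ends to a unit-speed coordinate $s$, with $s\to\pm\infty$ on the $\Sigma_\pm$ end.

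Regard $\Lambda^0\oplus\Lambda^1$ as a bundle of quaternions. For the appropriate choice of cross product, $B=-\sum e_i\nabla_i$. Write $\rho(\xi)$ for right multiplication by a 1-form $\xi$, and put
$$A_N=B+\rho(d\varphi).$$

**Lemma 5.1.** *$A_N$ is Fredholm. There are natural isomorphisms $\ker A_N\cong H_1$ and $\ker A_N^*\cong H_2$.*

*Proof.* On the ends, $\rho(ds)$ commutes with $B$, so $A_N^*A_N=A_NA_N^*=B^2+1$. Hence $A_N$ is Fredholm.

Identify the quaternion $u+a$ with $u+*a\in\Lambda^{\rm ev}$ in the source, and with $a-*u\in\Lambda^{\rm odd}$ in the target. Then $\sum e_i\nabla_i$ becomes $d+d^*$, and $\rho(\xi)$ becomes $\xi\wedge$ plus its adjoint. So $-A_N=d_\varphi+d_\varphi^*$, where $d_\varphi=e^\varphi de^{-\varphi}$.

By Hodge theory, the two kernels are the even and odd cohomology of the complex of forms $\eta$ with $e^\varphi\eta,\,e^\varphi d\eta\in L^2$. Integration along rays contracts this complex on the $\Sigma_+$ end and retracts it to the cross-section on the $\Sigma_-$ end; see [Mel, §6.4]. Its cohomology is therefore $H^*(N,\Sigma_+)\cong H_{3-*}(N,\Sigma_-)$. ∎

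Next, give a strip $X$ a metric that is a product near its edges, cylindrical on its ends, and Hermitian near its critical points. Rotation by $90^\circ$ in the vertical planes and in their orthogonal complements defines an almost complex structure $J$. We choose it compatible with the orientations of $X$ and the base.

This structure extends over the critical points, and its value at each is determined by the Hessian of the projection. Thus these data are unique up to deformation.

The structure $J$ acts on the source and target of $D$, and the symbol of $D$ is complex-linear [D1]. So the complex-linear part $D_J$ differs from $D$ in order zero. Attach infinite products to the two edges to get $X^\infty$, and put
$$Q_X=\hat D_J+\operatorname{diag}(J,-J).$$
The two summands anticommute, so
$$\|Q_Xu\|^2=\|\hat D_Ju\|^2+\|u\|^2.\tag{3}$$
Thus $Q_X$ is invertible, with a bound independent of $X$. Near the edges, $J=\rho(ds)$ is parallel, and (1) gives $Q_X=Q[B+\rho(ds)]$.

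### Joining the models

Insert necks of length $\ell$ between $\mathbb R\times N$ and $X$. Choose cutoffs with $\beta_1^2+\beta_2^2=1$ and $\beta_1=1$ on $N$. They should vary only in the middle third of the necks, with derivatives $O(1/\ell)$.

Let $\tau_t$ be a path from $\tau$ to $\tau'$. By Lemma 5.1, we may regard $\tau_t$ as a finite-rank operator on $L^2(N^\infty)$, extended by zero on $(\ker A_N)^\perp$. Define an operator on $W_X$ by
$$Q_{X,\tau_t}=\begin{cases}Q[A_N+\beta_1\tau_t\beta_1]&\text{on }\mathbb R\times N\text{ and the necks},\\ Q_X&\text{on }X.\end{cases}$$
Its limits are operators $A_{h,\tau}$ and $A_{h',\tau'}$, which are bounded perturbations of $B_{Y_h}$ and $B_{Y_{h'}}$.

As $\ell\to\infty$, Lemma 4.1 applies with $Iu=(\beta_1u,\beta_2u)$ and
$$Q'=Q[A_N+\tau_t]\oplus Q_X.$$
Indeed, the errors from derivatives of the cutoffs are $O(1/\ell)$. The other errors tend to zero because $\tau_t$ has finite rank and $\beta_1\to1$ strongly.

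By (3), $Q'$ is the direct sum of $Q[\tau_t]$ and an invertible operator. For the trivial strip and a constant path, we conclude that $A_{h,\tau}$ is invertible for large $\ell$. In general we obtain a degree-preserving bijection
$$\Pi(\tau,\tau')\to\operatorname{Or}(Q_{X,\tau_t}),\qquad\omega\mapsto\omega_X.$$
These bijections satisfy
$$(\omega\#\omega')_{XX'}=\omega_X\#\omega'_{X'}.\tag{4}$$

To prove (4), join $W_X$ to $W_{X'}$ by a neck of length $\ell'$, and cut off in both directions. Lemma 4.1 applies as $\min(\ell,\ell')\to\infty$, with four model operators, two of which are invertible. So cutting off oriented bases of the two kernels gives a continuous section of $\operatorname{Or}$ over a quadrant $\ell,\ell'\ge\text{const}$. This section is the left side of (4) when $\ell\gg\ell'$ and the right side when $\ell'\gg\ell$.

Now put
$$K(h,\tau)=\operatorname{Or}Q[A_t],$$
where $A_t$ is a path from $B_{Y_h}+\delta$ to $A_{h,\tau}$. The auxiliary metrics, functions, cutoffs and paths range over contractible spaces, and $\ell$ can be chosen uniformly on compact families. So $K(h,\tau)$ is canonically independent of them.

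Given $\kappa\in K(h,\tau)$, $\kappa'\in K(h',\tau')$ and $\omega\in\Pi(\tau,\tau')$, define a homology orientation $o$ of $W_X$ by
$$o\#\kappa'=\kappa\#\omega_X.\tag{5}$$
Both sides orient operators on $W_X$ with limits $B_{Y_h}+\delta$ and $A_{h',\tau'}$, so the equation makes sense. Comparing degrees gives
$$\iota(X)+\deg\kappa'\equiv\deg\kappa+\deg\omega\pmod2.\tag{6}$$

Put $\Theta(X,\omega)=Z(W_X,o)$, suppressing $\kappa$ and $\kappa'$. For consecutive strips,
$$o\#o'\#\kappa''=o\#\kappa'\#\omega'_{X'}=\kappa\#\omega_X\#\omega'_{X'}.$$
Hence (4) and (F3) give
$$\Theta(X',\omega')\,\Theta(X,\omega)=\Theta(XX',\omega\#\omega'),\qquad\Theta(X,-\omega)=-\Theta(X,\omega).\tag{7}$$
The trivial strip with $\omega=1$ and $\kappa'=\kappa$ gives the identity. The whole construction is natural under diffeomorphisms of preclosures.

## 6. Proof of Theorem B

**Lemma 6.1.** *There are $a,b,b'\in k^\times$, depending only on $g$ and the theory, such that for every strip $X$ from $h$ to itself, with $\kappa'=\kappa$,*
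$$\Theta(X,1)=a^{\iota(X)/2}\,b^{n(X)}\,(b')^{m(X)}\cdot\mathrm{id}.$$

Here $\iota(X)$ is even by (6).

*Proof.* **Step 1: the map is a scalar depending only on the word.** The strip $X$ is obtained from the trivial strip by replacing $L_0=\Sigma\times D^2$ with a Lefschetz fibration $L$ over the disc. Thus
$$W_X=W_0\cup_TL,\qquad\mathbb R\times Y_h=W_0\cup_TL_0,\qquad T=\Sigma\times S^1.$$

Choose a metric with a long product neck around $T$. There $J$ is parallel, so adding $\delta$ to $B_T$ is a complex-linear change of $D_J$. This preserves (3). The operators of §5 for the constant path $\tau$ are therefore invertible on $W_0$ and on $L$, each given a cylindrical end along $T$. Their canonical orientations glue to $1_X$.

The operators $B_T+\delta+\mu J$ are invertible for $0\le\mu\le1$. Define a homology orientation $o_L$ by transporting $1$ along $\hat D_J+\mu\operatorname{diag}(J,-J)$ from $\mu=1$ to $\mu=0$. It is even and depends only on $L$.

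Define $o_0$ on $W_0$ by $o_0\#\kappa=\kappa\#1$, using the same deformation on the end $T$. Gluing the two deformations along $T$ shows that $o_0\#o_L$ solves (5). The position of $o_L$ in the product is irrelevant because it is even.

By (F4),
$$\Theta(X,1)=z(L,o_L)\Phi,\qquad\mathrm{id}=z(L_0,o_{L_0})\Phi.$$
Taking $N$ to be a product shows that $z(L_0,o_{L_0})$ is a unit. So $\Theta(X,1)$ is multiplication by
$$u=z(L,o_L)/z(L_0,o_{L_0}),$$
which does not depend on $N$, $h$, $\tau$ or $\kappa$. In particular, $u=1$ if $n=m=0$.

**Step 2: the scalar extends to all relators.** Let $\mathcal F$ be the free group on the letters $c$ and $d$, and let $\mathcal K=\ker(\mathcal F\to\Gamma)$. Every generator has a positive inverse in $\Gamma$, so positive relators normally generate $\mathcal K$.

Take $N=\Sigma\times[-1,1]$. Strips with $n=m=0$ identify the modules $Z(Y_h)$ for all $(h,\kappa)$ with $h$ in a given isotopy class. By (F1), this gives free rank-one modules $\mathcal L_{[h]}$. By (F2) and (7), $\mathcal F$ acts on their direct sum.

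Positive relators act by scalars, by Step 1. Hence all of $\mathcal K$ does, and $u$ extends to a conjugation-invariant homomorphism $\mathcal K\to k^\times$.

For a positive relator, closing up $W_X$ and applying the index theorem and Novikov additivity gives
$$\iota=-\tfrac12\bigl(n+\sigma(L)\bigr).$$
The signature $\sigma(L)$ is the sum of Meyer's cocycle along the relator, up to an overall sign [EN]. So $\sigma$ and $\iota/2$ also extend to conjugation-invariant homomorphisms $\mathcal K\to\mathbb Z$.

**Step 3: the form of the scalar.** For $g\ge5$, the group $\Gamma$ is perfect, and one quarter of Meyer's class gives an isomorphism $H_2(\Gamma)\cong\mathbb Z$ ([Mey]; see [FM, Chapter 5] and [KS]). Hopf's formula says
$$H_2(\Gamma)=(\mathcal K\cap[\mathcal F,\mathcal F])/[\mathcal F,\mathcal K].$$
On this group $n=0$, so $\iota/2=-\sigma/4$ is an isomorphism to $\mathbb Z$. There is therefore a unique $a\in k^\times$ with $u=a^{\iota/2}$ on $H_2(\Gamma)$.

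Now $ua^{-\iota/2}$ factors through $\mathcal K/(\mathcal K\cap[\mathcal F,\mathcal F])$, which equals $\mathcal F^{\rm ab}$ because $\Gamma$ is perfect. By naturality, this homomorphism is invariant under the action of $\Gamma$ on the letters. That action is transitive on the letters $c$. So $ua^{-\iota/2}=b^n(b')^m$. ∎

### Normalization

For instantons, fix a square root of $a$ and put
$$\Psi(X,\omega)=(\sqrt a)^{-\iota}\,b^{-n}(b')^{-m}\,\Theta(X,\omega).$$
These maps compose according to the first rule in (2).

For monopoles, $a=\pm1$. Put
$$\Psi(X,\omega)=a^{-j}\,b^{-n}(b')^{-m}\,\Theta(X,\omega),\qquad j=\tfrac12(\iota+\deg\kappa'-\deg\kappa-\deg\omega).$$
The number $j$ is an integer by (6). For a concatenation it equals $j+j'+\deg\omega\deg\omega'$. So these maps compose according to the first rule in (2) if $a=1$, and the second if $a=-1$.

In both theories, Lemma 6.1 says that $\Psi(X,1)=\mathrm{id}$ for every strip from $(h,\kappa)$ to itself. Given two strips with the same ends, compose each with one fixed strip going back, labelled by $\omega^{-1}$. It follows that $\Psi(X,\omega)$ is independent of $X$.

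For fixed $\tau$, the modules $Z(Y_h)$ indexed by $(h,\kappa)$ therefore form a transitive system. Call its limit $\mathcal Z(N,\tau)$. Each $\omega\in\Pi(\tau,\tau')$ induces a map $\mathcal Z(N,\tau)\to\mathcal Z(N,\tau')$, functorially for the appropriate rule in (2).

### Independence of the preclosure

A diffeomorphism $\phi:N\to N'$ induces $\mathcal Z(N,\tau)\to\mathcal Z(N',\phi_*\tau)$ by transport of structure. These maps respect composition and are compatible with the maps induced by $\Pi$.

They depend only on the isotopy class of $\phi$. Indeed, an isotopy carries a fixed $(h,\kappa)$ to a path $(h_r,\kappa_r)$. Return to $(h_0,\kappa_0)$ by the strips that trace this path. The resulting homology-oriented cobordisms vary continuously, so their maps are constant.

Fix the genus of $F$. After an isotopy, any $f:(M,\gamma)\to(M',\gamma')$ is a product on $A(\gamma)$. It then extends to given preclosures by a product map on $F\times[-1,1]$. Isotopies of $f$ can also be made products on $A(\gamma)$ and extended. So two extensions differ, up to isotopy, by $\mathrm{id}_M\cup(\psi\times\mathrm{id})$, where $\psi$ lies in the mapping class group of $F$ relative to $\partial F\cup\Delta$.

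This group acts trivially on $H_1$ and $H_2$, so it acts on $\mathcal Z(N,\tau)$. By (F2), each element represents the Baldwin–Sivek map of $\mathrm{id}_M$, and hence acts by a scalar. The group is perfect because $g(F)\ge3$ [FM, §5.1]. Its action is therefore trivial.

Thus $(f,\omega)$ induces a well-defined map for every pair of preclosures. Taking $(f,\omega)=(\mathrm{id},1)$ identifies the modules $\mathcal Z(N,\tau)$ transitively. We obtain a functor whose maps are unit multiples of those in (F2), and which sends $-\mathrm{id}$ to $-\mathrm{id}$.

### The choice of composition rule

For instantons, multiplying odd morphisms by $\sqrt{-1}$ converts a functor for either rule in (2) into a functor for the other. So we have a functor on $\mathbf{PinSut}_0$.

For monopoles, we must show that $a=a_g$ does not depend on $g\ge5$. Consider
$$M_0=[-1,1]^2\times S^1,\qquad R_-=\{\pm1\}\times[-1,1]\times S^1,$$
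with corners rounded. This is the solid torus with four longitudinal sutures. Decomposing along a meridian disc gives a product ball. Hence $SHM(M_0)$ has positive rank and $SHI(M_0)\neq0$ [KM2, Propositions 6.9 and 7.11].

The space $H_1$ is spanned by the arc $[-1,1]\times0\times\mathrm{pt}$, and $H_2$ by the product of this arc with $S^1$. The commuting involutions
$$x(u,v,\theta)=(-u,v,-\theta),\qquad y(u,v,\theta)=(u,-v,-\theta)\tag{8}$$
act on $(H_1,H_2)$ by $(-1,1)$ and $(1,-1)$.

A lift of $y$ is odd. Its square under $\#$ is a sign $\varsigma$ that does not involve $g$. An auxiliary surface of genus $g-2\ge3$ gives closures of $M_0$ of genus $g$. Our construction then shows that either representative of $\mathbf{SHM}^g(y)$ has square $a_g\varsigma\cdot\mathrm{id}$. By Theorem A this square is independent of $g$, so $a_g$ is too.

This determines $\epsilon_0$. Taking $g(F)=5$ for every sutured manifold completes the proof of Theorem B. ∎

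## 7. Consequences

**Proof of Theorem C.** Under the stated hypotheses, $k^\times$ acts faithfully on the Floer module. A projective action lifts exactly when the associated central extension of $G$ by $k^\times$ splits. By Theorem B, this extension is the pushout along $\{\pm1\}\to k^\times$ of the extension in Lemma 4.2.

This proves (2). It also proves (1), because $H^2(G;\mathbb C^\times)=\operatorname{Hom}(H_2(G;\mathbb Z),\mathbb C^\times)$.

For (3), use the involutions (8). By the case $r=1$ of Lemma 4.2, their lifts anticommute. So they act by anticommuting automorphisms of $SHM(M_0)$, $SHM(M_0)\otimes\mathcal R$ and $SHI(M_0)$. None of these modules is killed by $2$, and rescaling by units does not change a commutator. Hence no representatives of the two maps commute, although $x$ and $y$ do. ∎

**Proof of Corollary D.** The hypothesis identifies $H_1(M,R_+;\mathbb R)$ with $H_1$, since they are the same quotient of $H_1(M;\mathbb R)$. Lefschetz duality then gives a natural perfect pairing $H_2\times H_1\to\mathbb R$.

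Let $\mathcal C$ be the set of maps $\tau$ with $\tau(v)\cdot v>0$ for all $v\ne0$. This is a nonempty convex set of isomorphisms, preserved by diffeomorphisms. The elements $1\in\Pi(\tau,\tau)$ extend uniquely to a continuous section of $\Pi$ over $\mathcal C\times\mathcal C$. By connectedness, the values of this section are even and closed under composition.

This natural section identifies the modules for all $\tau\in\mathcal C$ and selects a lift of every diffeomorphism, compatibly with composition. Theorem B now gives the required functors.

The hypothesis holds for knot complements with two meridional sutures, and for punctured connected closed manifolds with one suture. In [BS, §8], the complements of different tubular neighbourhoods are identified by diffeomorphisms that are canonical up to isotopy. Applying our functors to those diffeomorphisms gives the last statement. ∎
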